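\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\cT{\mathcal{T}}
\newcommand\cF{\mathcal{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cS{\mathcal{S}}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\sk{T^{\circ}}

\title{Sharp minimum degree conditions for spanning trees\\ with large maximum degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\delta(n,\Delta)$ be the smallest minimum degree that forces an $n$-vertex graph to contain all $n$-vertex trees of maximum degree at most $\Delta$. Koml\'os, S\'ark\"ozy and Szemer\'edi showed that $\delta(n,\Delta)=(1/2+o(1))n$ for $2\le\Delta=o(n/\log n)$, and Yan recently estimated the exponent of $n-\delta(n,\Delta)$ for $\Delta\gg n/\log n$. We determine $n-\delta(n,\Delta)$, up to a factor $1+o(1)$ and an additive constant, for every $\Delta\ge n/\log_6n$. In particular, $\delta(n,cn/\log n)=(1-e^{-c}+o(1))n$ for all $c\ge\log6$, so that random graphs are asymptotically extremal there. We show that they are not extremal for any $c<\log 4$. We also prove that, for minimum degree $(1/2+\eps)n$ with $\eps$ small, the largest admissible maximum degree has order $\eps n/\log n$.
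\end{abstract}

\section{Introduction}
Dirac's Theorem~\cite{D} says that a graph with $n\ge3$ vertices and minimum degree at least $n/2$ is Hamiltonian. It is the model for a large body of work on minimum degree conditions for spanning subgraphs, surveyed by K\"uhn and Osthus~\cite{KO}. This paper concerns spanning trees. Write $\cT(n,\Delta)$ for the family of $n$-vertex trees in which all degrees are at most $\Delta$. Let $\delta(n,\Delta)$ be the least integer $d$ such that every $n$-vertex graph $G$ with $\delta(G)\ge d$ contains all members of $\cT(n,\Delta)$. Logarithms are natural unless a base is shown.

In 1995, Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS1} proved that $\delta(n,\Delta)=(1/2+o(1))n$ for fixed $\Delta\ge2$. Csaba, Levitt, Nagy-Gy\"orgy and Szemer\'edi~\cite{CLNGS} later reduced the error term to $O(\log n)$. In 2001, Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS2} showed that minimum degree $(1/2+\eps)n$ still suffices when $\Delta=cn/\log n$, for some small $c=c(\eps)>0$. Kathapurkar and Montgomery~\cite{KM} extended this to digraphs, with a proof that avoids the regularity lemma.

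Larger values of $\Delta$ were studied by Yan~\cite{Y} in 2025. Put $k'=\ceil{(n-1)/\Delta}-1$, and suppose that $k'\ge2$ and $\Delta\ge Cn/\log n$, where $C$ is large in terms of $\eps$. Yan proved that minimum degree $n-n^{1-(1+\eps)/k'}$ is sufficient and that $n-n^{1-(1-\eps)/(k'+1)}$ is not. It is also remarked in~\cite{Y} that, for bounded $n/\Delta$, the first bound holds with $k'+1$ in place of $k'$ unless $n$ is too close to a multiple of $\Delta$.

Our main result is an asymptotic formula for $n-\delta(n,\Delta)$, valid in a range which contains that of~\cite{Y} and does not depend on $\eps$. For an integer $\Delta\le n-2$, define
\begin{equation}\label{eq:def}
k=\Big\lceil\frac{n}{\Delta+1}\Big\rceil,\qquad r=n-(k-1)(\Delta+1),\qquad
q=\min\bigg\{\Big(\frac1n\Big)^{\frac1k},\ \Big(\frac{\ceil{r/2}+1}{n}\Big)^{\frac1{k-1}}\bigg\}.
\end{equation}
Note that $k\ge2$ and $1\le r\le\Delta+1$.

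\begin{theorem}\label{thm:main}
Let $0<\eps<1$ and let $n$ be sufficiently large. Let $\Delta$ be an integer with $n/\log_6n\le\Delta\le n-2$, and define $q$ by~\eqref{eq:def}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $n$-vertex graph $G$ with $\delta(G)\ge n-(1-\eps)qn$ contains every tree in $\cT(n,\Delta)$.
\item Some $n$-vertex graph $G$ with $\delta(G)\ge n-(1+\eps)qn-2$ omits a tree in $\cT(n,\Delta)$.
\end{enumerate}
\end{theorem}

The two terms in $q$ come from two trees. Take $k$ stars of nearly equal sizes with $n$ vertices in total, and link them by edges between leaves. The resulting tree $T_{\mathrm a}\in\cT(n,\Delta)$ has a dominating set of size $k$, so any host graph needs one too. This is the obstruction used in~\cite{KSS2,Y}. Alternatively, link $k-1$ stars with $\Delta$ leaves each, and attach an $r$-vertex path to a leaf. A host graph for this tree $T_{\mathrm b}\in\cT(n,\Delta)$ needs $k-1$ vertices which leave no independent set of size $\ceil{r/2}+1$ undominated. The second obstruction governs the transition between consecutive values of $k$. For example, if $n$ is even and $2\le t\le n/6$, then
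\[n-\delta(n,n/2-t)=(1+o(1))\min\{\sqrt{tn},\,n^{2/3}\}.\]

Since $n^{-1/(k-1)}\le q\le n^{-1/k}$ and $k=n/\Delta+O(1)$, in the range of the theorem we have
\begin{equation}\label{eq:q}
q=(1+o(1))n^{-1/k}=(1+o(1))n^{-\Delta/n}\qquad\text{whenever }\Delta=o(n/\sqrt{\log n}).
\end{equation}
For such $\Delta$ we also obtain a sharp threshold in the random graph.

\begin{theorem}\label{thm:random}
Let $0<\eps<1$ and $n/\log_6n\le\Delta=o(n/\sqrt{\log n})$. With high probability, $G(n,1-(1-\eps)n^{-\Delta/n})$ contains every tree in $\cT(n,\Delta)$, while $G(n,1-(1+\eps)n^{-\Delta/n})$ does not contain $T_{\mathrm a}$.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm:main}(i), \eqref{eq:q} and the Chernoff Bound. For the second, we count dominating sets as in~\cite{KSS2,Y}. By~\eqref{eq:q}, each edge is absent with probability at least $(1+\eps/2)n^{-1/k}$. As $\sqrt{\log n}\le k\le\log n$, the expected number of dominating $k$-sets is at most
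\[n^k\big(1-(1+\eps/2)^k/n\big)^{n-k}\le\exp\big(\log^2n-(1+\eps/2)^k/2\big)=o(1).\qedhere\]
\end{proof}

Theorem~\ref{thm:main} gives $\delta(n,cn/\log n)=(1-e^{-c}+o(1))n$ for every $c\ge\log 6$. In view of~\cite{KSS2}, one might expect the answer for all $c>0$ to be $(\max\{1/2,1-e^{-c}\}+o(1))n$. This is false, and the base $6$ in Theorem~\ref{thm:main} cannot be replaced by any number below $4$.

\begin{theorem}\label{thm:counter}
For every $0<c<\log4$ there is $\eta>0$ such that, for all sufficiently large $n$,
\[\delta(n,cn/\log n)\ge\max\{1/2+c/16,\ 1-e^{-c}+\eta\}\cdot n.\]
\end{theorem}

In particular, the constant $c(\eps)$ of Koml\'os, S\'ark\"ozy and Szemer\'edi has to tend to $0$ with $\eps$. Together with Theorem~\ref{thm:counter}, our last result shows that its optimal value lies between $2\eps$ and $16\eps$ for all $\eps\le1/12$.

\begin{theorem}\label{thm:half}
Let $0<\eps<1/2$ and let $n$ be sufficiently large. Every $n$-vertex graph $G$ with $\delta(G)\ge(1/2+\eps)n$ contains every tree in $\cT(n,2\eps n/\log n)$.
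\end{theorem}

We do not determine $\delta(n,cn/\log n)$ asymptotically for $0<c<\log6$. In particular, it remains open whether Theorem~\ref{thm:main} holds with base $4$.

Section~\ref{sec:prelim} contains our basic tools and a sketch of the argument. Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:half} are proved in Section~\ref{sec:embed}. The constructions for Theorem~\ref{thm:main}(ii) and Theorem~\ref{thm:counter} are in Section~\ref{sec:constr}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $n$ is large, $G$ is a graph and $T$ is a tree, both on $n$ vertices, and $m=n-\delta(G)$. Each vertex counts as one of its own non-neighbours, so it has at most $m$ of them. We write $N[X]$ for $X$ together with all neighbours of its vertices. Implicit constants may depend on $\eps$ and $c$. We often use that if $\delta(G)\ge(1/2+\eps)n$, then any two vertices have at least $2\eps n$ common neighbours.

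In a rooted tree, the \emph{parent} of a subtree is the parent of its top vertex, and working \emph{top-down} means treating parents before their children. A rooted forest has one root in each component. A \emph{random greedy embedding} works top-down and maps each vertex to a uniformly random unused neighbour of the image of its parent. The root goes to a uniformly random vertex.

\subsection{Useful results}
We need two standard concentration inequalities.

\begin{lemma}[Chernoff Bound {\cite[Theorems 2.1 and 2.10]{JLR}}]\label{lem:chernoff}
If $X$ is binomial or hypergeometric and $t>0$, then $\PP(|X-\E X|\ge t)\le2\exp(-t^2/(2\E X+t))$.
\end{lemma}

\begin{lemma}\label{lem:conc}
Let $I_1,\dots,I_s$ be $\{0,1\}$-valued random variables with $\PP(I_i=1\mid I_1,\dots,I_{i-1})\ge\theta$ for all $i$. Let $f:\{0,1\}^s\to\mathbb R$ be increasing, and suppose that changing coordinate $i$ changes $f$ by at most $c_i$. Let $\mu$ be the mean of $f$ on independent Bernoulli variables with parameter $\theta$. Then, for $t>0$,
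\[\textstyle\PP(f(I_1,\dots,I_s)\le\mu-t)\le\exp\big(-2t^2/\sum_ic_i^2\big).\]
\end{lemma}
\begin{proof}
The $I_i$ can be coupled with independent Bernoulli variables $J_i\le I_i$ with parameter $\theta$. Apply the bounded differences inequality~\cite{Mc} to $f(J_1,\dots,J_s)$.
\end{proof}

Trees will be cut up in the usual way.

\begin{lemma}\label{lem:split}
Let $F$ be a tree, $P\subset V(F)$ and $a\ge1$. There is a set $C$ of at most $|P|/a$ vertices such that each component of $F-C$ has at most $a$ vertices in $P$.
\end{lemma}
\begin{proof}
Root $F$. While more than $a$ vertices of $P$ remain, take a deepest vertex whose subtree contains more than $a$ of them, add it to $C$, and delete its subtree.
\end{proof}

Set $D=n/\log^4n$. A vertex $t$ of $T$ is \emph{heavy} if the number $d_t$ of leaves adjacent to it is at least $D$. Deleting all leaves adjacent to heavy vertices leaves a tree $\sk$, the \emph{skeleton} of $T$. Given an embedding $\psi$ of $\sk$ in $G$, the \emph{weight} $\omega(w)$ of $w\in V(G)$ is the sum of $d_t$ over the heavy vertices $t$ with $\psi(t)\in N(w)$.

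We have two ways of completing an embedding. The first is a matching argument of the kind used in~\cite{Y}.

\begin{lemma}\label{lem:hall}
Suppose that $\sk$ is embedded in $G$ so that all unused vertices have positive weight, and at most $D$ of them have weight less than $m$. Then $G$ contains $T$.
\end{lemma}
\begin{proof}
Join an unused vertex to a deleted leaf if it is adjacent to the image of that leaf's neighbour. We need a perfect matching in this balanced bipartite graph, so we check Hall's condition for a non-empty set $W$ of unused vertices. If $|W|>m$, then every deleted leaf is joined to a vertex of $W$. If $D<|W|\le m$, then some $w\in W$ has $\omega(w)\ge m\ge|W|$. If $|W|\le D$, then any $w\in W$ has $\omega(w)\ge D\ge|W|$.
\end{proof}

The second is the switching argument of Kathapurkar and Montgomery~\cite{KM}. Let $\psi$ embed a subtree $T'\subset T$ in $G$, and let $X$ be an independent set in $T$ with $N_T[X]\subset V(T')$. For $u,w\in V(G)$, call $x\in X$ a \emph{$(u,w)$-switch} if $\psi(x)\in N(u)$ and $\psi(N_T(x))\subset N(w)$.

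\begin{lemma}\label{lem:switch}
Suppose that the unused vertices can be listed as $w_1,w_2,\dots$ so that, for every $i$ and every $u\in V(G)$, the number of $(u,w_i)$-switches is at least $i$. Then $G$ contains $T$.
\end{lemma}
\begin{proof}
Add the missing vertices one at a time, keeping the embedded part connected. Suppose that the $i$th of them has to be adjacent to $u$. Choose a $(u,w_i)$-switch $x$ not chosen before, place the new vertex at $\psi(x)$, and move $x$ to $w_i$. Neighbours of $X$ never move, so we still have an embedding.
\end{proof}

\subsection{Proof overview}
In Section~\ref{sec:large} we embed trees whose skeleton is not too small. A random greedy embedding of a small subtree creates many switches, after which an almost spanning embedding is enough. The latter comes from an elementary packing lemma.

In the remaining trees, almost all vertices are leaves of heavy vertices, and we want the images of the heavy vertices to dominate $G$. Following~\cite{Y}, we distinguish two ranges. In the high range $\Delta\ge n/\log^{0.9}n$ we map heavy vertices to a clique, as is done there. If there are only $k-1$ heavy vertices, then we cover the undominated vertices by an independent set of the skeleton.

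In the low range $\Delta\le n/\log^{0.9}n$, a uniformly random set $R$ of about $n/\Delta$ vertices is dominating. However, the heavy vertices may all have a common neighbour, while $R$ need not have one. When $q$ is constant, we lose a constant factor if we discard part of $R$, or if we sample $R$ from a fixed neighbourhood. Instead, in Section~\ref{sec:dom} we sample $R$ with probability proportional to the cube root of a weighted count of its common neighbours. An inequality of reverse hypercontractive type shows that this bias costs essentially nothing when $q\le1/6$. We then cover nearly all of $R$ by heavy vertices, using the packing lemma again, this time inside $G[R]$.

\section{Proofs of Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:half}}\label{sec:embed}
After two preparatory subsections, we prove Theorem~\ref{thm:main}(i) in Sections~\ref{sec:high} and~\ref{sec:low}, and Theorem~\ref{thm:half} in Section~\ref{sec:half}.

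\subsection{Large skeletons}\label{sec:large}
We start with the packing lemma. The adversary in its statement will let us attach each forest to a vertex outside $H$.

\begin{lemma}\label{lem:pack}
Fix $0<\gamma<1/4$. Let $N$ be large, let $N^{-1/2}\le\rho\le1/10$, and let $H$ be an $N$-vertex graph with $\delta(H)\ge(1/2+2\gamma)N$. Consider a sequence of rooted forests with at most $\gamma^2\rho^2N/2$ vertices each and at most $(1-4\rho)N$ vertices in total. These can be embedded disjointly in $H$, one after another, under the following rule. Before embedding a forest we offer a non-empty set $A$ of unused vertices, an adversary selects $A'\subset A$ with $|A'|\ge\gamma|A|$, and we must map all roots of the forest into $A'$.
\end{lemma}
\begin{proof}
Let $a=\gamma^2\rho^2N/2$, $b=\ceil{\rho N}$ and $J=\floor{N/b}$. By Lemma~\ref{lem:chernoff}, a random choice gives disjoint $b$-sets $B_1,\dots,B_J$ such that every vertex has at least $(1/2+\gamma)b$ neighbours in each of them. We work in stages $i=1,\dots,J-1$. Stage $i$ uses only vertices of $B_i\cup B_{i+1}$, and it lasts as long as the set $W$ of unused vertices of $B_i$ has size at least $\rho b$. If all stages ended, fewer than $J\rho b+2b<4\rho N$ vertices would be unused, which is impossible. So it suffices to embed the next forest $F$ during stage $i$.

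If $|W|>b/2$, then $\delta(H[W])\ge\gamma b\ge a$. We offer $A=W$. As $|A'|\ge a$, we can map the roots into $A'$ and continue greedily inside $W$.

If $|W|\le b/2$, then we use both $W$ and the set $W'$ of unused vertices of $B_{i+1}$, always taking at least as many vertices from $W$ as from $W'$. Hence at most $b/2$ vertices of $B_{i+1}$ have been used, and each vertex has at least $\gamma b$ neighbours in $W'$. The bipartite graph between $W$ and $W'$ thus has at least $\gamma\rho b^2$ edges and at most $2b$ vertices. It therefore has a subgraph $H'$ of minimum degree at least $\gamma\rho b/2\ge a/\gamma$. Properly $2$-colour $F$ with all roots in one class. Assign a largest class to the side of $H'$ in $W$, and the other class to the other side. We offer the side assigned to the roots. Again $|A'|\ge a$, so we can map the roots into $A'$ and continue greedily in $H'$.
\end{proof}

\begin{lemma}\label{lem:large}
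Fix $0<\eps<1/2$ and suppose that $\delta(G)\ge(1/2+\eps)n$. Then $G$ contains $T$ if either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\sk|\ge n/\log^2n$ and $m\le n/\log^3n$, or
\item $|\sk|\ge n/\log^{0.2}n$ and $\Delta(T)\le n/\log^{0.9}n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s=|\sk|$. There are at most $\log^4n=o(s)$ heavy vertices, and all other vertices of $\sk$ have the same neighbours in $\sk$ as in $T$.

\begin{claim}
$T$ has an independent set $X_0$ of at least $s/10$ vertices of degree at most $2$, such that no vertex has more than $D$ neighbours in $X_0$.
\end{claim}
\begin{proof}
If at least $s/10$ leaves of $\sk$ are not heavy, take these. Otherwise $\sk$ has at most $s/9$ leaves. Call a vertex of degree $d\ge3$ in $\sk$ a branch vertex. The sum of $d-2$ over the branch vertices is less than the number of leaves, and $d+1\le4(d-2)$. So at most $4s/9$ vertices of $\sk$ are equal or adjacent to a branch vertex. At least $s/2$ of the others are not heavy, and half of these lie in one colour class of $T$. They form a suitable set, as no vertex has more than two neighbours among them.
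\end{proof}

Next we find a small subtree containing a fixed proportion of $X_0$. By Lemma~\ref{lem:split}, there is a set $C$ of at most $3/\eps$ vertices such that the components of $T-C$ have size at most $\eps n/3$. Assign each component to an adjacent vertex of $C$. Group the components assigned to the same vertex into bundles of total size at most $2\eps n/3$, all but at most one of which have size at least $\eps n/3$. There are at most $6/\eps$ bundles altogether, so one of them meets $X_0$ in a set $X$ of size $\Omega(s)$. This bundle and its neighbours induce a subtree $T_1$ with at most $2\eps n/3+3/\eps$ vertices. It contains $N_T[X]$, and every edge leaving $T_1$ does so from a vertex of $C$. Root $T$ at a vertex of $T_1$.

Let $\psi$ be a random greedy embedding of $T_1$, and fix $u,w\in V(G)$. For $t\in X$ let $I_t$ indicate that $\psi(t)\in N(u)$, and for the other $t\in V(T_1)$ let $I_t$ indicate that $\psi(t)\in N(w)$. Any two vertices always have at least $\eps n$ unused common neighbours, so each $I_t$ equals $1$ with conditional probability at least $\eps$. The number of $(u,w)$-switches is $\sum_{x\in X}\prod_{t\in N_T[x]}I_t$. Apply Lemma~\ref{lem:conc} with $c_t=|N_T[t]\cap X|\le D$, noting that $\sum_tc_t\le3|X|$ and $\mu\ge\eps^3|X|$. The probability of having fewer than $\eps^3|X|/2$ switches is at most
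\[\exp\big(-\eps^6|X|/(6D)\big)=\exp(-\Omega(\log^2n)).\]
So we can fix $\psi$ such that every pair $(u,w)$ has $\Omega(s)$ switches. By Lemma~\ref{lem:switch}, it remains to extend $\psi$ to a subtree with $n-o(s)$ vertices. In case (a), a greedy extension reaches $n-m=n-o(s)$ vertices.

In case (b), let $\rho=\log^{-1/4}n$ and $\gamma=\eps/4$. By Lemma~\ref{lem:chernoff}, there is a set $Z$ of $\ceil{\rho n}$ unused vertices in which any two vertices of $G$ have at least $2\gamma|Z|$ common neighbours. Let $H=G-Z-\psi(T_1)$ and $N=|H|$. As at most $\eps n$ vertices were deleted, $\delta(H)\ge(1/2+2\gamma)N$. Choose a subtree $T_2\supset T_1$ of $T$ with $|T_1|+\floor{(1-4\rho)N}=n-o(s)$ vertices. By Lemma~\ref{lem:split}, there is a set $C'$ of $O(\rho^{-2})$ vertices such that the components of $T_2-C'$ have size at most $\gamma^2\rho^2N/2$. Let $Q$ be the set of vertices of $T_2-V(T_1)$ lying in $N_T[C\cup C']$. Then $|Q|=O(n/\log^{0.4}n)=o(|Z|)$.

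Every component of $T_2-V(T_1)-Q$ has its parent in $Q\setminus C'$. For $t\in Q$, let $F_t$ be the possibly empty rooted forest formed by the components with parent $t$. It lies within one component of $T_2-C'$, so Lemma~\ref{lem:pack} applies to these forests and $H$. We treat the vertices $t\in Q$ top-down. Let $v$ be the image of the parent of $t$, and let $A$ be the set offered for $F_t$. Each vertex of $A$ has at least $\gamma|Z|$ unused common neighbours with $v$ in $Z$. By averaging, some unused $z\in N(v)\cap Z$ has at least $\gamma|A|$ neighbours in $A$. Map $t$ to $z$, and embed $F_t$ with its roots in $A'=N(z)\cap A$. This extends $\psi$ to $T_2$.
\end{proof}

\subsection{Dominating sets with many common neighbours}\label{sec:dom}
For a non-negative function $f$ on a finite set, write $\|f\|_\theta=(\E f^\theta)^{1/\theta}$, where $\E$ is the uniform average. The next lemma is the source of the constant $6$. Its inductive step is the standard tensorisation argument for hypercontractive and reverse hypercontractive inequalities (see, for example,~\cite{MOS}).

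\begin{lemma}\label{lem:ineq}
Let $0<p\le1/6$ and let $V$ be a finite set. Let $(s_w)$ be a finite family of functions $V\to[0,1]$, each with mean $p$, and let $a_w\ge0$. Define functions on $V^\ell$ by
\[\Phi(x)=\sum_wa_w\prod_{i=1}^\ell\frac{s_w(x_i)}{p},\qquad\Psi(x)=\sum_wa_w\prod_{i=1}^\ell\frac{1-s_w(x_i)}{1-p}.\]
Then $\|\Phi\|_{1/2}\le\|\Psi\|_{1/3}$.
\end{lemma}
\begin{proof}
Let $\ell=1$. By homogeneity we may assume that $\sum_wa_w=1$. Then $\E\Phi=\E\Psi=1$, $\Phi\le1/p$ and $|\Phi-1|=(1/p-1)|\Psi-1|$. Hence
\[|\sqrt\Phi-1|\ge\frac{1/p-1}{p^{-1/2}+1}|\Psi-1|=(p^{-1/2}-1)|\Psi-1|\ge\sqrt2\,|\Psi-1|.\]
With $y=\Psi^{1/3}$, this gives
\[(\sqrt\Phi-1)^2\ge2(y-1)^2(y^2+y+1)^2\ge(y-1)^2(y+2)=\Psi-3y+2.\]
Taking means and then using the AM--GM inequality, we get $\E y\ge(1+2\E\sqrt\Phi)/3\ge(\E\sqrt\Phi)^{2/3}$, as required.

Now let $\ell>1$ and write $x'=(x_1,\dots,x_{\ell-1})$. Let $\Theta$ be obtained from $\Phi$ by replacing each factor $s_w(x_\ell)/p$ with $(1-s_w(x_\ell))/(1-p)$. Indicating the averaged variables by subscripts, we have
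\[\|\Phi\|_{1/2}\le\big\|\|\Theta\|_{1/3,\,x_\ell}\big\|_{1/2,\,x'}\le\big\|\|\Theta\|_{1/2,\,x'}\big\|_{1/3,\,x_\ell}\le\|\Psi\|_{1/3}.\]
The first inequality is the case $\ell=1$ for each fixed $x'$. The second is Minkowski's inequality in $L^{3/2}$, applied to $\Theta^{1/3}$. The third is the induction hypothesis for each fixed $x_\ell$.
\end{proof}

\begin{lemma}\label{lem:dom}
Fix $0<\eps<1$. Let $\log^{0.9}n\le\kappa\le\log_6n$ and $\ell=\floor{(1-\log^{-0.2}n)\kappa}$, and suppose that $m\le(1-\eps)n^{1-1/\kappa}$. Then $G$ has a set $R$ of $\ell$ vertices such that
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item every vertex of $G$ has at least $\ell^{7/8}$ neighbours in $R$;
\item the vertices of $R$ have at least $\ell$ common neighbours;
\item the set $B$ of vertices with more than $0.21\ell$ non-neighbours in $R$ is disjoint from $R$, and $|B|\le ne^{-\ell/10^4}$.
\end{enumerate}
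\end{lemma}
\begin{proof}
Let $V=V(G)$, $p=(1-\eps/2)n^{-1/\kappa}\le1/6$ and $\xi=\eps n^{-1/\kappa}/2$. For $w\in V$, let $s_w$ equal $1$ on the non-neighbours of $w$ and be constant on $N(w)$, with the constant chosen so that $\E s_w=p$. This constant lies in $[\xi,1]$. Define $\Phi$ and $\Psi$ as in Lemma~\ref{lem:ineq} with $a_w=1/n$, so that $\E\Psi=1$. Let $\sigma=\E\Psi^{1/3}$, and let $\QQ$ be the probability measure on $V^\ell$ with density $\Psi^{1/3}/\sigma$ relative to the uniform measure $\PP$. We show that $R=\{x_1,\dots,x_\ell\}$ is as required with $\QQ$-probability $1-o(1)$.

For (R1), Lemma~\ref{lem:ineq} gives $\E\sqrt\Phi\le\sigma^{3/2}$, so $\PP(\Phi>\ell)\le\sigma^{3/2}\ell^{-1/2}$. By H\"older's inequality,
\[\QQ(\Phi>\ell)\le\sigma^{-1}(\E\Psi)^{1/3}\,\PP(\Phi>\ell)^{2/3}\le\ell^{-1/3}.\]
Suppose that $\Phi(x)\le\ell$, and that $w$ is adjacent to $x_i$ for exactly $d$ indices $i$. Since $(\log n)/\kappa\le\log^{0.1}n$, we have $n^{1-\ell/\kappa}=e^{o(\ell)}$, and therefore
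\[\xi^d\le\prod_is_w(x_i)\le np^\ell\Phi(x)\le(1-\eps/2)^\ell e^{o(\ell)}\le e^{-\eps\ell/3}.\]
As $\log(1/\xi)=O(\log^{0.1}n)=O(\ell^{1/9})$, it follows that $d\ge\ell^{7/8}$.

For (R2), note that $\Psi\le(1-p)^{-\ell}$ and $\E\Psi=1$ imply $\sigma\ge(1-p)^{2\ell/3}$. Only common neighbours $w$ of $x_1,\dots,x_\ell$ contribute to $\Psi(x)$. If there are fewer than $\ell$ of them, then the density of $\QQ$ at $x$ is at most $(\ell/n)^{1/3}(1-p)^{-\ell}$. This is $o(1)$, because $(1-p)^{-3\ell}\le2^\ell\le\sqrt n$. So such tuples have total $\QQ$-probability $o(1)$.

For (R3), condition on all coordinates except $x_i$. The law of $x_i$ is then proportional to $g^{1/3}$, where $g$ is a convex combination of the functions $1-s_w$. We have $0\le g\le1$ and $\E g^{1/3}\ge\E g=1-p$, so no vertex has probability more than $1/((1-p)n)$. By averaging, this remains true if we condition on only some of the other coordinates. Thus the $x_i$ are distinct with probability $1-o(1)$, and $x_i$ is a non-neighbour of a given vertex with conditional probability at most $p/(1-p)\le1/5$. By Lemma~\ref{lem:conc}, each vertex lies in $B$ with probability at most $e^{-2\ell/10^4}$, and Markov's inequality gives the bound on $|B|$. The same argument, conditioned on $x_i$, shows that $\QQ(x_i\in B)=e^{-\Omega(\ell)}$. A union bound over $i$ completes the proof.
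\end{proof}

\subsection{High range}\label{sec:high}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i) for $\Delta\ge n/\log^{0.9}n$]
Here $k\le\log^{0.9}n+1$, so $m\le(1-\eps)qn\le n^{1-1/k}\le D$. Let $T\in\cT(n,\Delta)$ have $h$ heavy vertices. By Lemma~\ref{lem:large}(a), we may assume that $|\sk|<n/\log^2n<\Delta$. Then $h\Delta\ge n-|\sk|>(k-2)\Delta$, so $h\ge k-1$. Let $P$ be a set of $j=\min\{h,k\}$ heavy vertices.

Choose $j$ vertices of $G$ independently and uniformly at random. With probability at least $1-j^2m/n=1-o(1)$, they are distinct and form a clique. The expected number of their common non-neighbours is at most $n(m/n)^j\le(1-\eps)nq^j$. By Markov's inequality, there is a $j$-clique $K$ such that $U=V(G)\setminus N[K]$ has size at most $(1-\eps/2)nq^j$.

If $j=k$, then $U$ is empty, since $nq^k\le1$, and we put $I=\varnothing$. If $j=k-1$, then the two terms in the definition of $q$ give
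\[|U|\le\ceil{r/2}\qquad\text{and}\qquad|U|m\le(1-\eps/2)n^2q^k\le(1-\eps/2)n.\]
In this case $P$ contains all heavy vertices, so the forest $T-N_T[P]$ lies in $\sk$. It has at least $r$ vertices, so it contains an independent set $I$ of size $|U|$.

In both cases, map $P$ onto $K$ and $I$ onto $U$. This respects all edges of $T$ inside $P\cup I$, as they lie inside $P$. Embed the other vertices of $\sk$ top-down. Each has at most $|U|+k+1$ previously embedded neighbours, whose images have at least
\[n-(|U|+k+1)m\ge\eps n/3>|\sk|\]
common neighbours, so an unused one is available. Now $K\cup U$ is used, so every unused vertex has weight at least $D\ge m$. Lemma~\ref{lem:hall} completes the embedding.
\end{proof}

\subsection{Low range}\label{sec:low}
\begin{proof}[Proof of Theorem~\ref{thm:main}(i) for $\Delta\le n/\log^{0.9}n$]
Let $\kappa=n/\Delta$. By~\eqref{eq:q}, we have $m\le(1-\eps/2)n^{1-1/\kappa}\le n/6$. Let $\ell$, $R$ and $B$ be given by Lemma~\ref{lem:dom}, applied with $\eps/2$. Let $T\in\cT(n,\Delta)$. By Lemma~\ref{lem:large}(b), we may assume that $|\sk|<n/\log^{0.2}n$. Then $T$ has at least $(n-|\sk|)/\Delta\ge\ell$ heavy vertices.

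\begin{claim}
There are disjoint sets $Y_0,Y_1\subset V(G)\setminus R$ of size $j=\ceil{\ell^{2/3}}$ such that every vertex of $Y_0$ is adjacent to all of $R\cup Y_1$, and $Y_1\cap B=\varnothing$.
\end{claim}
\begin{proof}
By (R2), we can take a set $Y$ of $2j$ common neighbours of $R$. At most $2m\le n/3$ vertices have more than $j$ non-neighbours in $Y$. By the pigeonhole principle, some $j$-set $Y_0\subset Y$ has at least $4^{-j}\cdot2n/3$ common neighbours. As $j=o(\ell)$, this exceeds $|B|+\ell+j$, so we can choose $Y_1$ among them.
\end{proof}

Root $\sk$, and let $P'$ be a set of $\floor{\ell-4\ell^{5/6}}$ heavy vertices. By Lemma~\ref{lem:split}, there is a set $C$ of at most $\sqrt\ell+1$ vertices, including the root, such that each component of $\sk-C$ has at most $\sqrt\ell$ vertices in $P'$. While some vertex outside $C$ has two children in $C$, add it to $C$. Each addition reduces the number of components of $\sk[C]$, so in the end $|C|\le2\sqrt\ell+2\le j$. Obtain $P$ from $P'$ by removing the vertices of $C$ and their parents. Then $|P|\ge\ell-5\ell^{5/6}$. Call the vertices of $\sk$ outside $C\cup P$ \emph{free}. A vertex of $P$ has no child in $C$, and a free vertex has at most one.

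Properly colour $\sk$ with colours $0$ and $1$. The \emph{type} of a component of $\sk-C$ is the colour of its parent. Name the colours so that the components of type $1$ contain at most half of $P$. We now embed $\sk$ in three steps, sending $P$ into $R$ and the free vertices outside $R\cup B$.

\medskip\noindent\textbf{Step 1.} Map the vertices of $C$ with colour $i$ injectively into $Y_i$. This respects the edges inside $C$.

\medskip\noindent\textbf{Step 2.} Embed the components of type $1$ top-down. When we reach a free vertex, at most two of its neighbours are embedded. A \emph{candidate} for it is an unused vertex outside $R\cup B$ adjacent to the images of these neighbours. There are at least $n-2m-o(n)$ candidates, and we choose one uniformly at random. When we reach a vertex of $P$, the image of its parent lies outside $B$, and so has at least $0.79\ell$ neighbours in $R$. At most $\ell/2$ of these are used, and we choose any unused one.

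\medskip\noindent\textbf{Step 3.} Let $H$ be the subgraph induced by the unused vertices of $R$, and let $N=|H|\ge\ell/2$. By (R3), $\delta(H)\ge N-0.21\ell\ge0.58N$. We use Lemma~\ref{lem:pack} in $H$ with $\gamma=0.04$ and $\rho=\ell^{-1/6}$. The components of $\sk[P]$ not yet embedded have at most $N-4\ell^{5/6}\le(1-4\rho)N$ vertices in total. We arrange them into rooted forests: each one whose parent is in $C$ forms a forest by itself, and those with the same free parent $t$ form a forest $F_t$. Every forest lies in one component of $\sk-C$, so it has at most $\sqrt\ell\le\gamma^2\rho^2N/2$ vertices.

Embed the components of type $0$ top-down. A forest with parent in $C$ can be embedded with $A'=A$, since that parent is mapped into $Y_0$. On reaching a free vertex $t$, let $A$ be the set offered for the possibly empty forest $F_t$. Map $t$ to a vertex $z$ chosen uniformly from the candidates with at least $\gamma|A|$ neighbours in $A$, and embed $F_t$ with its roots in $N(z)\cap A$. By double counting, at most $m/(1-\gamma)$ vertices have fewer than $\gamma|A|$ neighbours in $A$. So the number of choices for $z$ is at least
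\[n-2m-m/0.96-o(n)\ge0.49n.\]

We have now embedded $\sk$, and it remains to estimate the weights. At most $5\ell^{5/6}<\ell^{7/8}$ vertices of $R$ are not images of heavy vertices, so all weights are positive by (R1). Fix $w\in V(G)$. Given the earlier choices, each free vertex is mapped to a non-neighbour of $w$ with probability at most $m/(0.49n)<0.35$. Call $w$ \emph{bad} if the sum of $d_t$, over the free heavy vertices $t$ mapped to non-neighbours of $w$, exceeds $0.4n$. Since $\sum_td_t^2\le\Delta n$, Lemma~\ref{lem:conc} shows that $w$ is bad with probability at most $e^{-\kappa/200}$. Fix an outcome with at most $ne^{-\kappa/200}$ bad vertices. If $w$ is not bad and $w\notin B$, then
\[\omega(w)\ge n-|\sk|-0.4n-0.21\ell\Delta-|C|\Delta\ge0.38n\ge m.\]
The number of other vertices is at most $ne^{-\Omega(\ell)}\le D$, so Lemma~\ref{lem:hall} applies.
\end{proof}

\subsection{Minimum degree close to $n/2$}\label{sec:half}
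\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $\alpha=1/2+\eps$, $\Delta=2\eps n/\log n$ and $T\in\cT(n,\Delta)$. We have $(1-\alpha)/\alpha=1-2\eps/\alpha$, and so $\alpha\log(\alpha/(1-\alpha))>2\eps$. Hence there are constants $\beta$ and $\theta$ with
\[1/2<\beta<\alpha,\qquad(1-\alpha)/\alpha<\theta<1-2\eps,\qquad\beta\log(1/\theta)>2\eps.\]
By Lemma~\ref{lem:large}(b), we may assume that $|\sk|<n/\log^{0.2}n$. By Lemma~\ref{lem:chernoff}, there is a set $Z$ of $\ceil{n/\log^{0.1}n}$ vertices in which any two vertices of $G$ have at least $\eps|Z|$ common neighbours.

Starting from a root, grow a subtree $T_0$ of $\sk$ one vertex at a time, until the set $P$ of heavy vertices in it satisfies $\sum_{t\in P}d_t\ge\beta n$. This sum is then at most $\beta n+\Delta$, and $|P|\ge\beta\log n/(2\eps)$. Let $\psi$ be a random greedy embedding of $T_0$ in $G-Z$. Let $\omega_0(w)$ be the sum of $d_t$ over those $t\in P$ with $\psi(t)\in N(w)$. There are at least $(\alpha-o(1))n$ choices at each step, so a non-neighbour of a given $w$ is chosen with conditional probability at most $\theta$. Hence $\PP(\omega_0(w)=0)\le\theta^{|P|}=o(1/n)$, and Lemma~\ref{lem:conc} gives
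\[\PP(\omega_0(w)\le\eps n/2)\le\exp(-\eps^2n/(2\Delta))=n^{-\eps/4}.\]
Fix $\psi$ such that $\omega_0(w)\ge D$ for all $w$, and the set $B=\{w:\omega_0(w)\le\eps n/2\}$ has size at most $n^{1-\eps/5}$.

Let $X$ consist of $\floor{\eps d_t/2}$ leaves adjacent to $t$, for each $t\in P$. Continue the random greedy embedding in $G-Z$ to $X$. Each of these leaves lands in a given neighbourhood $N(u)$ with conditional probability at least $\eps$. By Lemma~\ref{lem:conc}, we may assume that at least $\eps^2d_t/4$ of the chosen leaves of $t$ land in $N(u)$, for all $t\in P$ and $u\in V(G)$. Thus, for all $u$ and $w$, the number of $(u,w)$-switches is at least $\eps^2\omega_0(w)/4$. Embed the other leaves adjacent to $P$ greedily in $G-Z$, which is possible as $\beta<\alpha$.

Now treat the remaining vertices $t$ of $\sk$ top-down. Let $v$ be the image of the parent of $t$, and let $W$ be the set of unused vertices outside $Z$. Since $|\sk|=o(|Z|)$, averaging gives an unused $z\in N(v)\cap Z$ with at least $\eps|W|/2$ neighbours in $W$. Map $t$ to $z$. If $t$ is heavy, map as many of its leaves as possible into $N(z)\cap W$.

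If a leaf is ever left out, then $|W|<2\Delta/\eps$ at that time. So at the end at most $|Z|+2\Delta/\eps=o(n)$ vertices are unused. List them with those in $B$ first. There are at least $\eps^2D/4>|B|$ switches for every pair $(u,w)$, and at least $\eps^3n/8$ if $w\notin B$. Lemma~\ref{lem:switch} completes the embedding.
\end{proof}

\section{Constructions}\label{sec:constr}
\subsection{Proof of Theorem~\ref{thm:main}(ii)}
For fixed $k$, Clark, Suen and Dunning~\cite{CSD} used circulants to construct graphs of minimum degree $n-O(n^{1-1/k})$ with no dominating set of size $k$. We need the correct leading constant, as well as large undominated independent sets. Both come from blowing up a higher-dimensional version of the classical polarity graph~\cite{ERS} and taking the complement.

\begin{lemma}\label{lem:proj}
Fix $0<\eps<1$. Let $j\le\log n$ and $\lambda$ be positive integers with $\theta:=(\lambda/n)^{1/j}\le\log^{-2}n$. There is an $n$-vertex graph $G$ with $\delta(G)\ge n-(1+\eps)\theta n-2$ such that, for every $j$-set $K$, the graph $G-N[K]$ has an independent set of size $\lambda$.
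\end{lemma}
\begin{proof}
If $j=1$, take a balanced complete multipartite graph with $\floor{n/(\lambda+1)}$ parts. Each part has between $\lambda+1$ and $(1+\eps)\lambda+2$ vertices, as required.

Let $j\ge2$. By the prime number theorem, there is an odd prime $p$ with $1-\eps/3\le p\theta\le1-\eps/4$. Then $j=o(p)$ and $\lambda p^j\le(1-\eps/4)n$. In particular, $n/p\ge\sqrt n$. Consider the $M=(1+o(1))p^j$ points of the $j$-dimensional projective space over $\mathbb F_p$, with the standard bilinear form on $\mathbb F_p^{j+1}$. Call a point \emph{absolute} if it is orthogonal to itself. A subspace of $\mathbb F_p^{j+1}$ on which $x\cdot x$ vanishes identically is contained in its orthogonal complement, so has dimension at most $(j+1)/2<j$. A non-zero quadratic form vanishes on at most a $2/p$ fraction of vectors. Hence at most a $2/p$ fraction of the points are absolute, both in the whole space and in each hyperplane.

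Place $\lambda$ vertices at every point, and $j$ more at every absolute point. This uses $n_0=(1+o(1))\lambda M\le n$ vertices. A hyperplane has at most $M/p$ points, so it receives at most $(1+o(1))n_0/p$ of these vertices. Place the other $n-n_0$ vertices at independent uniformly random points. By Lemma~\ref{lem:chernoff}, we may assume that in total every hyperplane receives at most $(1+o(1))n/p$ vertices, and every point receives $o(n/p)$. Join two vertices if their points are distinct and not orthogonal. Every vertex then has at most $(1+o(1))n/p\le(1+\eps)\theta n$ non-neighbours.

Given a $j$-set $K$, there is a point $y$ orthogonal to the points of all its vertices. The vertices at $y$ form an independent set with no neighbour in $K$. This set can meet $K$ only if $y$ is absolute, so at least $\lambda$ of its vertices lie outside $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
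Suppose that $\Delta\le n/\log^{0.9}n$. Then $G(n,1-(1+\eps/2)n^{-\Delta/n})$ works with high probability, by the second statement of Theorem~\ref{thm:random}, \eqref{eq:q} and Lemma~\ref{lem:chernoff}.

Otherwise $q\le\log^{-2}n$, and we use Lemma~\ref{lem:proj} with $\theta=q$. If $q=n^{-1/k}$, take $j=k$ and $\lambda=1$. The resulting graph has no dominating $k$-set, so it omits $T_{\mathrm a}$. If not, take $j=k-1$ and $\lambda=\ceil{r/2}+1$. Suppose that the resulting graph $G$ contains $T_{\mathrm b}$, and let $K$ be the set of centres of its stars. Then all vertices of $G-N[K]$ lie on an $r$-vertex path of $G$, so no $\lambda$ of them are independent, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Fix $0<c<\log4$. Let $\Delta=\floor{cn/\log n}$ and $j=\ceil{(n-1)/\Delta}=(1+o(1))(\log n)/c$. Some tree in $\cT(n,\Delta)$ consists of a root, its $j$ children, and leaves attached to these children. A graph containing it has a dominating $j$-set \emph{inside the neighbourhood of a vertex}. We exploit this extra requirement, using $o(n)$ special vertices.

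Let $\Omega$ be a set of size $n-\ceil{n/\log n}$, split as evenly as possible into $L$ \emph{cells}, indexed by $\mathbb Z_L$.

\begin{lemma}\label{lem:family}
Fix integers $1\le s<L$ and a real number $\theta\ge s/L$. Let $\cF$ be a family of at most $n/\log^3n$ subsets of $\Omega$, each of size at most $(\theta+o(1))n$. Suppose that whenever $X\subset\Omega$ has size at most $j$ and is disjoint either from $s$ of the cells or from a member of $\cF$, some member of $\cF$ contains $X$. Then $\delta(n,\Delta)\ge(1-\theta-o(1))n$.
\end{lemma}
\begin{proof}
Join distinct vertices in cells $i$ and $i'$ unless $i+i'\in\{1,\dots,s\}$ modulo $L$. Add an independent set of $\ceil{n/\log n}$ new vertices. Label these by members of $\cF$, using each label more than $j$ times, and join each vertex with label $S$ to $\Omega\setminus S$. This graph has minimum degree at least $(1-\theta-o(1))n$. If $K$ is a $j$-set inside a neighbourhood, then $K\cap\Omega$ is disjoint from $s$ cells or from a member of $\cF$, so it lies in some $S\in\cF$. A vertex outside $K$ with label $S$ then has no neighbour in $K$.
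\end{proof}

Below, a \emph{$p$-random subset} contains each element independently with probability $p$. The set $\Omega$ has $\exp(O(\log^2n))$ subsets $X$ of size at most $j$. So if a random set has a desired relation to each given $X$ with probability at least $\pi$, then with high probability $\ceil{\pi^{-1}\log^3n}$ independent copies include a suitable one for every $X$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
For the first bound, let $s=\floor{(\log5)/c}\ge1$, $L=2s+1$ and $j'=\ceil{j/(s+1)}$. Since $(s+1)c>\log5$, we have $5^{j'}\le n^{1-\Omega(1)}$. In each cell choose $\ceil{5^{j'}\log^3n}$ independent $\frac15$-random subsets. With high probability they all have size $(1/5+o(1))n/L$, and every set of at most $j'$ elements of the cell lies in one of them. Let $\cF$ consist of all unions of $s$ cells and one chosen subset of another cell.

A set $X$ as in Lemma~\ref{lem:family} misses $s$ cells. One of the other $s+1$ cells contains at most $j'$ of its elements, so $X$ lies in a member of $\cF$. The lemma applies with $\theta=(s+1/5)/L$, and
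\[1-\theta=\frac12+\frac{0.3}{2s+1}\ge\frac12+\frac{0.3c}{2\log5+\log4}>\frac12+\frac c{16}.\]

This also proves the second bound if $c<\log2$, so suppose that $\log2\le c<\log4$. For a small constant $a>0$, define $\phi$, $p$ and $\theta$ by
\[\phi=2a\log2+(1-2a)\log\frac{1-2a}{1-a},\qquad2\phi+(1-2a)\log\frac1p=c-a^2,\qquad\theta=a+(1-a)^2p.\]
As $a\to0$, we have $\phi=(\log4-1)a+O(a^2)$ and $\log(1/p)=c+2(c+1-\log4)a+O(a^2)$. Hence
\[\log\theta=\log p+(e^c-2)a+O(a^2)=-c+(e^c-2c+2\log4-4)a+O(a^2).\]
The last coefficient of $a$ is strictly increasing for $c\ge\log2$ and vanishes at $c=\log4$, so it is negative. We can therefore fix $a<1/5$ such that $1/4<\theta<e^{-c}$.

Let $L=4$ and $s=1$. Let $\cA_0$ consist of four sets of size $\floor{an}$, one inside each cell. By Stirling's formula, $\PP(\mathrm{Bin}(j,a)\ge2aj)\ge e^{-(\phi+o(1))j}$. Choose independently a family $\cA$ of $e^{(\phi+o(1))j}$ $a$-random subsets of $\Omega$ and a family $\cS$ of $\ceil{p^{-(1-2a)j}\log^3n}$ $p$-random subsets of $\Omega$. For a suitable $o(1)$ term, with high probability every $j$-set has at least $2aj$ elements in some member of $\cA$, and every set of size at most $(1-2a)j$ lies in a member of $\cS$. Let
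\[\cF=\{A'\cup(S\setminus A):A\in\cA_0\cup\cA,\ A'\in\cA\setminus\{A\},\ S\in\cS\}.\]
Then $|\cF|\le\exp((c-a^2+o(1))j)=n^{1-\Omega(1)}$. By Lemma~\ref{lem:chernoff}, with high probability all members of $\cF$ have size $(\theta+o(1))n$.

Every cell and every member of $\cF$ contains a member of $\cA_0\cup\cA$. So a set $X$ as in Lemma~\ref{lem:family} is disjoint from some $A\in\cA_0\cup\cA$. Enlarging $X$ outside $A$, we may assume that $|X|=j$. Choose $A'\in\cA$ with $|X\cap A'|\ge2aj$, noting that $A'\ne A$, and choose $S\in\cS$ containing $X\setminus A'$. Then $X\subset A'\cup(S\setminus A)\in\cF$. Lemma~\ref{lem:family} gives the second bound, for any $\eta<e^{-c}-\theta$.
\end{proof}

\end{document}
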